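\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}

\title{M\"obius structures on non-orientable surfaces with prescribed holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which representations of the fundamental group of a closed non-orientable surface $N$ of genus $h\geq 3$ into the full M\"obius group are holonomies of M\"obius structures on $N$. For $h\geq4$ they are the non-elementary representations with the same Stiefel--Whitney classes as $N$, in analogy with the theorem of Gallo, Kapovich and Marden for orientable surfaces. For $h=3$ this statement is false. We identify the one further obstruction, which involves the holonomy of one-sided curves. For $h\geq4$ we also solve the problem, for non-elementary representations, with prescribed branch points.
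\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A M\"obius structure on a surface is an atlas with values in the Riemann sphere whose changes of charts belong to the group $G$ generated by inversions in circles. This is the isometry group of $\HH^3$, and its identity component is $G^+=\PSL$. By continuing a chart one obtains a developing map on the universal cover, equivariant under a representation of the fundamental group in $G$, the holonomy. On an oriented surface a M\"obius structure is a complex projective structure, and its holonomy is the monodromy of a Schwarzian differential equation. The problem of deciding which representations occur has its roots in the work of Poincar\'e on uniformization.

For closed oriented surfaces of genus at least two it was solved by Gallo, Kapovich and Marden \cite{GKM}: the holonomies are the non-elementary representations that lift to $\SL$. A case in genus two missed by their argument was supplied by Le Fils \cite{LF1}, who also treated structures with prescribed branch points \cite{LF2}. Oriented surfaces with punctures were treated by Gupta \cite{Gu} and by Faraco and Gupta \cite{FG}.

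In this paper we solve the problem for the remaining closed surfaces of negative Euler characteristic. Let $N$ be the connected sum of $h\geq3$ projective planes. A M\"obius structure on $N$ is a projective structure on the orientation cover which is invariant under the deck involution. Equivalently, it is a real Schwarzian equation on a real algebraic curve without real points. The theorem of \cite{GKM} applies to the cover, but it does not produce invariant structures, and we shall see that sometimes there are none. Dur\'an Batalla \cite{DB} showed that $\mathrm{Hom}(\pi_1(N),G)$ has $2^{h+1}$ connected components, distinguished by the Stiefel--Whitney classes. To our knowledge the set of holonomies had not been determined for any $h\geq 3$.

Call $\rho:\pi_1(N)\to G$ \emph{compatible} if $\rho(\gamma)$ reverses orientation exactly when $\gamma$ does. This is the condition $w_1(\rho)=w_1(N)$. The class $w_2(\rho)\in\Z/2$ is a lifting obstruction, recalled in Section~\ref{s:def}, and $w_2(N)$ is $h$ modulo $2$.

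\begin{theorem}[Main result]\label{t:main}
Let $N$ be a closed non-orientable surface of genus $h\geq4$. A representation $\rho:\pi_1(N)\to G$ is the holonomy of a M\"obius structure on $N$ if and only if it is compatible, non-elementary, and $w_2(\rho)\equiv h \pmod 2$.
\end{theorem}

By \cite{DB}, the holonomies are therefore the non-elementary points of the component that contains the holonomies of hyperbolic metrics. The same proof gives branched structures.

\begin{theorem}\label{t:branched}
Let $h\geq4$, let $\rho$ be compatible and non-elementary, and let $k_1,\dots,k_r$ be positive integers, with $r\geq0$. There is a branched M\"obius structure on $N$ with holonomy $\rho$ and exactly $r$ branch points, of orders $k_1,\dots,k_r$, if and only if $k_1+\dots+k_r\equiv w_2(\rho)+h\pmod 2$.
\end{theorem}

The surface of genus three behaves differently. It is obtained from a one-holed torus by identifying antipodal points of the boundary. Let $c$ be the one-sided curve which is the image of that boundary. We call an element of $G$ \emph{loxodromic} if it has positive translation length in $\HH^3$, whether or not it preserves orientation.

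\begin{theorem}\label{t:three}
Let $h=3$. A representation $\rho$ is the holonomy of a M\"obius structure on $N$ if and only if it is compatible, non-elementary, $w_2(\rho)=1$, and at least one of the following holds:
\begin{enumerate}
\item $\rho(c)$ is loxodromic;
\item there are three disjoint one-sided simple closed curves, each crossing $c$ once, whose images under $\rho$ are loxodromic.
\end{enumerate}
The last requirement is not a consequence of the others.
\end{theorem}

Let us describe the construction. We do not use a decomposition into Schottky pants as in \cite{GKM}. Instead we cut $N$ along a single loxodromic curve, triangulate the resulting twice-punctured surface, and build a structure on it out of ideal triangles and lunes. Each of its two ends is then a half-cylinder, described by a complex number that we call its \emph{period}. Two ends with the same period can be glued. Adding $2\pi$ to the angle of a lune leaves the holonomy unchanged, and if the lune goes from a puncture to itself it changes one period by $4\pi i$. So if both punctures carry such a lune, only a parity condition remains. Most of the work consists in finding the curve and these two lunes.

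The construction with triangles and lunes on punctured oriented surfaces is due to Gupta and Mj \cite{GM} and Gupta \cite{Gu}. It is based on Thurston's grafting and on the triangulations of Allegretti and Bridgeland \cite{AB}. Making room for a gluing by adding multiples of $2\pi$ along a loxodromic curve is the classical grafting operation, see \cite{Go1,GKM}.

\subsection{Additional remarks and open problems}
The two lunes will be one-sided loops. In genus three the cut surface is a punctured projective plane, where two one-sided loops always meet. This is the point at which the general construction stops working.

We do not know which branch data can be realized by the non-elementary representations that Theorem~\ref{t:three} excludes. We also leave aside real curves with real points. For these the quotient is an orbifold with mirrors, and the relative position of the mirror circles enters the problem. Finally, one can ask whether two M\"obius structures on $N$ with the same holonomy are related by graftings, as is asked in \cite{GKM} for oriented surfaces.

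\subsection{Structure of the paper}
Section~\ref{s:def} contains the parity condition, the gluing lemma and three model structures. In Section~\ref{s:curve} we find the curve along which we cut, and in Section~\ref{s:tri} the triangulation. The periods are computed in Section~\ref{s:lunes}. Theorems~\ref{t:main} and~\ref{t:branched} are proved in Section~\ref{s:proof}, and Theorem~\ref{t:three} in Section~\ref{s:three}.

\section{Definitions and preliminaries}\label{s:def}

\subsection{M\"obius structures}
Put $\pi=\pi_1(N)$ and orient the universal cover $\widetilde N$.

\begin{definition}
A \textbf{branched M\"obius structure} with holonomy $\rho$ is given by an orientation preserving $\rho$-equivariant map $D:\widetilde N\to\CP$ which near each point is topologically equivalent to $\zeta\mapsto\zeta^{k+1}$ for some $k\geq0$. Points with $k>0$ are \textbf{branch points} of order $k$. If there are none we speak of a \textbf{M\"obius structure}.
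\end{definition}

The holonomy is always compatible, and all representations of $\pi$ below are assumed to be so. We often write $\gamma x$ for $\rho(\gamma)x$, and we call $\gamma$ loxodromic if $\rho(\gamma)$ is. An orientation reversing loxodromic element is conjugate to $z\mapsto e^{\ell}\bar z$ with $\ell>0$.

A representation is \textbf{elementary} if it has a finite orbit in $\overline{\HH^3}=\HH^3\cup\CP$. This is the case if it preserves a point or a geodesic. The holonomy of a projective structure on a closed oriented surface of genus at least two is non-elementary (see \cite[\S1]{GKM}). Passing to the orientation cover, the same holds for a M\"obius structure on $N$.

\subsection{The parity condition}
The maps $v\mapsto Av$ and $v\mapsto A\bar v$ of $\C^2$, with $A\in\SL$, form a central extension $\widetilde G$ of $G$ by $\{\pm I\}$. Take a standard one-relator presentation of $\pi$ and lift the images of the generators to $\widetilde G$. The relator is sent to $(-1)^{w_2(\rho)}I$. This defines $w_2(\rho)\in\Z/2$, which vanishes if and only if $\rho$ lifts.

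\begin{lemma}\label{l:parity}
If $\rho$ is the holonomy of a branched M\"obius structure whose branch orders sum to $k$, then $k\equiv w_2(\rho)+h\pmod 2$.
\end{lemma}

\begin{proof}
The group $G$ retracts onto $\mathrm O(3)$, so the flat sphere bundle of $\rho$ is the unit sphere bundle of a vector bundle $V$ of rank three. The extension $\widetilde G$ is non-trivial over $\mathrm{SO}(3)$, so its class is $w_2$ or $w_2+w_1^2$. It is $w_2$, because the reflection $z\mapsto\bar z$ lifts to an involution. Hence $w_2(\rho)=w_2(V)$.

The developing map is a section of the sphere bundle. Thus $V=\mathbb R\oplus E$, where $E$ is the vertical tangent bundle along this section. The differential of $D$ sends a generic vector field on $N$ to a section of $E$ with the same zeros, together with a zero of index $\pm k_i$ at each branch point of order $k_i$. Therefore $w_2(E)\equiv\chi(N)+k$.
\end{proof}

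\subsection{Periods and gluing}
Let $\Gamma\subset N$ be a finite union of disjoint two-sided simple closed curves, all of them loxodromic. Suppose that $N\setminus\Gamma$ carries a branched structure with holonomy $\rho$. By this we mean that $D$ is defined and equivariant on the preimage of $N\setminus\Gamma$. Let $\tilde\gamma$ be a lift of one of the curves and $\gamma$ a generator of its stabilizer. Choose a coordinate on $\CP$ in which $\gamma z=\mu z$ with $|\mu|>1$. The structure has one end on each side of $\tilde\gamma$.

\begin{definition}
One of these ends has \textbf{period} $\lambda$ if, on a $\gamma$-invariant open collar of $\tilde\gamma$ on that side, we have $D=e^W$, where $W$ is a homeomorphism onto an open half-plane and $W\circ\gamma=W+\lambda$.
\end{definition}

Note that $e^\lambda=\mu$, so $\Re\lambda>0$. Replacing $\gamma$ by $\gamma^{-1}$ and $z$ by $1/z$ does not change $\lambda$.

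\begin{lemma}[Gluing]\label{l:glue}
Suppose that along each curve of $\Gamma$ the two ends have the same period. Then $N$ carries a structure with holonomy $\rho$ and with the same branch orders.
\end{lemma}

\begin{proof}
Orient $\tilde\gamma$ in the direction of $\gamma$, and let $W_l$, $W_r$ be the logarithms of $D$ on its left and on its right. In the two collars choose lines $L_l$, $L_r$, close to $\tilde\gamma$, on which $\Im(W_l/\lambda)$ and $\Im(W_r/\lambda)$ take constant values $s_l$, $s_r$. Adding $2\pi i$ to $W_l$ does not change $D$, and it increases $s_l$ by $2\pi\Re\lambda/|\lambda|^2>0$. So we may assume $s_l>s_r$.

Then $W_l|_{L_l}$ and $W_r|_{L_r}$ extend to a $\gamma$-equivariant, orientation preserving homeomorphism $W$ from the strip between $L_l$ and $L_r$ onto the strip $\{s_r\leq\Im(w/\lambda)\leq s_l\}$. Redefine $D$ as $e^W$ on this strip, and by equivariance on its translates. The new map is a local homeomorphism on the strip and across its boundary.
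\end{proof}

\subsection{Examples}

\begin{example}[M\"obius band]\label{e:band}
The quotient of $\C$ by $w\mapsto\bar w+\ell$, with developing map $e^w$, is an open M\"obius band with holonomy $z\mapsto e^\ell\bar z$. Its end has period $2\ell$. Both lifts of the holonomy to $\widetilde G$ have the same square, whose trace is $2\cosh\ell$.
\end{example}

\begin{example}[Pair of pants]\label{e:pants}
Let $A_1A_2A_3=I$ be an irreducible triple in $\SL$ with $\operatorname{tr}A_j=-2\cosh(\lambda_j/2)$ and $\Re\lambda_j>0$. Then the pair of pants, with either orientation, has a projective structure with this holonomy whose ends have periods $\lambda_1,\lambda_2,\lambda_3$.

Indeed, put $\alpha_j=\lambda_j/2\pi i$. Consider the hypergeometric equation $u''+Qu=0$ on the thrice-punctured sphere with exponent differences $\alpha_j$. Its local monodromies have traces $-2\cos\pi\alpha_j=\operatorname{tr}A_j$ and their product is $I$. These traces determine an irreducible triple up to conjugation \cite{Go2}. The developing map is a ratio of two solutions. Since $\alpha_j\notin\Z$, near the $j$-th puncture it is a M\"obius transform of $\zeta^{\alpha_j}$ in a suitable local coordinate.
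\end{example}

\begin{example}[Branched annulus]\label{e:annulus}
Let $\Re\lambda>0$ and $\alpha=\lambda/2\pi i$. Let $P(\zeta)=\sum p_j\zeta^j$ be a polynomial of degree $k$ with distinct non-zero roots of multiplicities $k_1,\dots,k_r$. The multivalued function
\[
D(\zeta)=\sum_{j=0}^k\frac{p_j}{\alpha+j}\,\zeta^{\alpha+j},\qquad D'(\zeta)=\zeta^{\alpha-1}P(\zeta),
\]
defines a structure on $\C^*$ with holonomy $z\mapsto e^\lambda z$ and branch orders $k_1,\dots,k_r$. In suitable local coordinates it equals $\zeta^\alpha$ near $0$ and $\zeta^{\alpha+k}$ near $\infty$. So the end on the left of the counterclockwise unit circle has period $\lambda$, and the end on its right has period $\lambda+2\pi ik$.
\end{example}

\section{Finding a loxodromic curve}\label{s:curve}

\subsection{Standard systems}
Put $m=h-2$. A \textbf{standard system} consists of the usual generators
\[
\pi=\langle a,b,c_1,\dots,c_m\mid [a,b]\,c_1^2\cdots c_m^2=1\rangle,\qquad [a,b]=aba^{-1}b^{-1},
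\]
attached to a decomposition of $N$ into a one-holed torus $T$ and a non-orientable surface, with the base point on their common boundary. Any non-separating simple curve in an embedded one-holed torus can be taken as $a$. We use the notation
\[
y=ba^{-1}b^{-1},\qquad \Lambda=\langle c_1,\dots,c_m\rangle,\qquad K=\langle a,\Lambda\rangle .
\]
Observe that $ay=[a,b]\in\Lambda$, and that $K$ is the fundamental group of the complement of the curve $a$.

The orientation preserving subgroup $\Lambda^+\subset\Lambda$ is generated by the elements $c_i^2$ and $c_ic_{i+1}$, which we call \textbf{basic}. Each basic element $e$ is a simple two-sided loop outside $T$. Attaching a band along $e$ to $T$ gives an embedded two-holed torus, whose fundamental group is generated by $a,b,e$. For one choice of sign, $ye^{\pm1}$ is a simple curve in this surface which misses $a$ and crosses $b$ once. The Dehn twist $\varphi_e$ along it sends the system to another standard system, with
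\begin{equation}\label{eq:twist}
\varphi_e(a)=a,\qquad\varphi_e(b)=ye^{\pm1}b,\qquad\varphi_e(K)=K .
\end{equation}
For $e=c_1^2$ we have more precisely
\begin{equation}\label{eq:slide}
\varphi_e(b)=yc_1^2b,\qquad\varphi_e(c_1)=yc_1y^{-1},\qquad\varphi_e(c_i)=c_i\quad(i\geq2).
\end{equation}

\subsection{Two-holed tori}
We use the following result of Biswas, Gupta, Mj and Whang \cite[Theorem C]{BGMW}. \emph{Let $S$ be an oriented surface of genus at least one with finitely many punctures. If a semisimple representation $\pi_1(S)\to\SL$ has bounded mapping class group orbit in the character variety, then up to conjugation it is unitary or dihedral.} Here dihedral means that the image consists of diagonal and antidiagonal matrices.

\begin{lemma}\label{l:torus}
Consider a representation in $G^+$ of the fundamental group of a one-holed or two-holed torus, for which no non-separating simple closed curve is loxodromic. Then its image has a fixed point in $\overline{\HH^3}$ and contains no loxodromic element.
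\end{lemma}

\begin{proof}
By removing a disc if necessary we may assume that there are two holes. Lift the representation to $\SL$. The group is freely generated by three simple loops $A,B,C$ which pairwise cross once. The six curves $A,B,C,AB,BC,AC$ are simple and non-separating. So their traces lie in $[-2,2]$ at every point of the mapping class group orbit. The coordinate ring of the character variety is integral over the ring generated by these six traces \cite{Go2}. Hence the orbit is bounded.

If the image fixes a point of $\CP$, the derivative at this point has modulus one for the generators, hence for all elements, and we are done. Otherwise the representation is irreducible, so it is unitary or dihedral. In the first case it fixes a point of $\HH^3$. In the second it preserves a geodesic, on which each of $A,B,C$ acts as the identity or as a reflection. These reflections have the same center because $AB$, $BC$, $AC$ are not loxodromic. So again there is a fixed point in $\HH^3$.
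\end{proof}

For a group as in the lemma, the set of fixed points in $\overline{\HH^3}$ is a point, a closed geodesic line, or everything. In the last two cases the group is abelian.

\begin{prop}\label{p:lox}
If $h\geq4$ and $\rho$ is non-elementary, then there is a standard system in which $a$ is loxodromic.
\end{prop}

\begin{proof}
Suppose not. A non-separating curve in a two-holed torus lies in a one-holed torus. So Lemma~\ref{l:torus} applies to $\langle a,b\rangle$ and to $\langle a,b,e\rangle$, for every standard system and every basic $e$. Let $F$ be the fixed set of $\langle a,b\rangle$ in $\overline{\HH^3}$. Call the system \emph{minimal} if $F$ has the least possible dimension. If $F$ is a geodesic we can assume $\rho(a)\neq1$, replacing $a$ by $ab$ if necessary. This does not change $T$ or $\Lambda$.

\medskip\noindent\emph{Step 1. In a minimal system, $\Lambda^+$ fixes $F$ pointwise.} Let $e$ be basic. If $F$ is a point, it must be the fixed point of $\langle a,b,e\rangle$. Otherwise $F$ is the fixed set of $a$. By minimality it is then also the fixed set of $\langle a,\varphi_e(b)\rangle$, and \eqref{eq:twist} shows that $e$ fixes it pointwise.

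\medskip
Fix a minimal system and put $F'=c_1F$. Since $\Lambda^+$ has index two in $\Lambda$, it fixes $F'$ pointwise, and every $c_i$ exchanges $F$ and $F'$. If $F$ is everything, the image of $\rho$ has order two. If $F$ is a point or a geodesic and $F'=F$, then $\rho$ preserves it. Both are excluded, so $F'\neq F$. Let $\varphi$ be the twist \eqref{eq:slide} and let $F_\varphi$ be the fixed set of $\langle a,\varphi(b)\rangle$. By Step 1 it contains $F$.

\medskip\noindent\emph{Step 2. If $F_\varphi=F$, then $y$ fixes $F'$ pointwise.} In this case the new system is minimal. By Step 1, both $c_1c_2$ and $\varphi(c_1c_2)=yc_1y^{-1}c_2$ fix every $q\in F$, and so does $y$. Hence $c_1y^{-1}c_2q=q=c_1c_2q$. This says that $y$ fixes $c_2q$.

\medskip
If $F$ were a geodesic, it would be the fixed set of $a$ and of $y$. We would get $F_\varphi=F$ and then $F'=F$. So $F$ and $F'$ are two distinct points. Let $L$ be the geodesic through them. It is preserved by $\Lambda$.

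\medskip\noindent\emph{Step 3. The element $a$ preserves $L$.} As $ay\in\Lambda$, it suffices to show that $y$ does. If $F_\varphi=F$ this follows from Step 2. Otherwise $\rho(a)$ and $\rho(\varphi(b))$ commute, and the relation of the new system gives
\[
\rho(yc_1^2y^{-1})=\rho(c_2^2\cdots c_m^2)^{-1}.
\]
Thus both $c_1^2$ and $yc_1^2y^{-1}$ fix $F$ and $F'$. We have $\rho(c_1^2)\neq1$, for otherwise $\rho(\varphi(b))=\rho(ba^{-1})$ and $F_\varphi=F$. Moreover $c_1^2$ is not loxodromic, by Lemma~\ref{l:torus}. So these two elements are non-trivial rotations with axis $L$, and $y$ preserves $L$.

\medskip
The system $(ab,b,c_1,\dots,c_m)$ has the same $F$, $F'$ and $L$. By Step 3, $ab$ also preserves $L$. Hence $\rho$ is elementary, a contradiction.
\end{proof}

\subsection{Removing a fixed point}

\begin{prop}\label{p:nofix}
Let $h\geq3$ and let $\rho$ be non-elementary. If there is a standard system with $a$ loxodromic, then there is one in which $a$ is loxodromic and $K$ has no fixed point in $\CP$. If $h=3$, the torus $T$ can be kept the same.
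\end{prop}

\begin{proof}
Suppose that $K$ fixes a point. Choose the coordinate so that this point is $\infty$ and the other fixed point of $a$ is $0$. As $\rho$ is non-elementary, $b\infty\neq\infty$. As $y\in K$, the point $b^{-1}\infty$ is fixed by $a$. Hence $b0=\infty$.

We first reduce to the case $b\infty\neq0$. If $b\infty=0$, then $\rho(y)=\rho(a)$, and $\Lambda^+$ contains the loxodromic element $[a,b]$, whose fixed points are $0$ and $\infty$. If $\Lambda^+$ fixed $0$, then $\Lambda$, which normalizes it, would preserve $\{0,\infty\}$, and so would all of $\pi$. This would be the case for $h=3$, where $\Lambda^+=\langle[a,b]\rangle$. So $h\geq4$ and some basic element $e$ moves $0$. By \eqref{eq:twist} the twist $\varphi_e$ keeps $a$ and $K$, and $\varphi_e(b)\infty=ye^{\pm1}0\neq0$.

We may now write
\[
\rho(a)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}u&*\\ *&0\end{pmatrix},\qquad |t|\neq1,\quad u\neq0 .
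\]
The trace of $ba^n$ is $ut^n$, so for a suitable $n$ both $ba^n$ and $ba^{n+1}$ are loxodromic. They are non-separating simple curves in $T$. The fundamental group $K_j$ of the complement of $ba^j$ contains $ba^j$ and $[a,b]$. The element $\rho([a,b])$ is non-trivial, so apart from $\infty$ it has at most one fixed point $q$ in $\CP$. No $ba^j$ fixes $\infty$. Hence if $K_n$ and $K_{n+1}$ both had fixed points, they would both fix $q$. Then $a$ and $b$ would fix $q$, so $q=0$, contrary to $b0=\infty$. Therefore one of the curves $ba^n$, $ba^{n+1}$ can be taken as the new $a$.
\end{proof}

\section{Finding a good triangulation}\label{s:tri}

In this section $h\geq4$, the representation $\rho$ is non-elementary, and $a$ is given by Propositions~\ref{p:lox} and~\ref{p:nofix}. We regard $\Sigma=N\setminus a$ as a closed non-orientable surface of genus $m\geq2$ with two punctures $p_+$ and $p_-$.

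Let $\widetilde\Sigma\subset\widetilde N$ be the lift of $\Sigma$ preserved by $K$. Its boundary lines will be called \textbf{cusps}. Each cusp $v$ lies over $p_+$ or $p_-$. Its stabilizer is generated by a conjugate of $a$, whose pair of fixed points in $\CP$ we denote by $A(v)$. Orient the curve $a$. Let $\xi(v)\in A(v)$ be the repelling point if $v$ lies over $p_+$, and the attracting point if $v$ lies over $p_-$. The map $\xi$ is $K$-equivariant, and we call it a \textbf{framing}. Reversing the orientation of $a$ gives a second framing, which selects the other point of each $A(v)$.

An \textbf{arc} is a simple path in $\Sigma$ that starts and ends at punctures. It is \textbf{good} if $\xi$ takes different values at the two ends of a lift.

\begin{prop}\label{p:tri}
For one of the two framings, $\Sigma$ has an ideal triangulation all of whose edges are good, and which has an edge from $p_+$ to itself and an edge from $p_-$ to itself.
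\end{prop}

We begin with an observation:
\begin{equation}\label{eq:A}
\text{the pair $A(v)$ is not the same for all cusps $v$.}
\end{equation}
Otherwise this pair would be preserved by $K$ and by $b$, which sends a cusp to a cusp, and $\rho$ would be elementary.

\begin{lemma}[Two loops]\label{l:loops}
For one of the two framings there are disjoint good one-sided arcs, one from $p_+$ to itself and one from $p_-$ to itself.
\end{lemma}

\begin{proof}
Take a cell decomposition with $p_+$ as its only vertex and with one face, containing $p_-$. Join $p_-$ to all the corners of the face. The lifts of these arcs form a connected graph containing all the cusps. By \eqref{eq:A}, one of them has ends $v_+$, $v_-$ with $A(v_+)\neq A(v_-)$. For at least one of the two framings the points $x_\pm=\xi(v_\pm)$ are then distinct. We use this framing.

Let $\Delta$ be a disc around this arc and $R$ its complement. Put the base point on $\partial\Delta$. The boundary loop $\partial$ is a product of generators $g_+$, $g_-$ of the stabilizers of $v_+$, $v_-$. Two facts follow.
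\begin{enumerate}
\item[(i)] The group $\pi_1(R)$ fixes neither $x_+$ nor $x_-$. Indeed, together with either of $g_\pm$ it generates $K$, which has no fixed point.
\item[(ii)] The element $\partial$ does not fix both $x_+$ and $x_-$. Otherwise $g_+$ and $g_-$ would both fix these two points, and $A(v_+)=A(v_-)$.
\end{enumerate}

Call a basis $d_1,\dots,d_m$ of $\pi_1(R)$ \emph{standard} if $d_1^2\cdots d_m^2=\partial$. Such a basis is the image of the usual one under a homeomorphism of $R$ fixing the boundary \cite[\S5.7]{ZVC}. So it consists of one-sided simple loops which meet only at the base point, where they lie side by side in their natural order. For $i<j$ we can pull $d_i$ and $d_j$ apart by dragging their base points through $\Delta$ to the two punctures. Say that $d_i$ goes to $p_+$ and $d_j$ to $p_-$; the other case is symmetric. We obtain the required arcs as soon as $d_ix_+\neq x_+$ and $d_jx_-\neq x_-$. Assume that this never happens.

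Extend a standard basis to a sequence indexed by $\Z$ by setting $d_{i+m}=\partial^{-1}d_i\partial$. Any $m$ consecutive terms form a standard basis. Put
\[
X_\pm=\{i\in\Z: d_ix_\pm\neq x_\pm\}.
\]
By (i), both sets meet every block of $m$ consecutive integers. By assumption there are no $i\in X_+$ and $j\in X_-$ with $0<j-i<m$. Hence $i\in X_+$ implies $i,i+m\in X_-$, and $j\in X_-$ implies $j,j-m\in X_+$. It follows that \emph{$X_+=X_-$, and that this set is a single residue class modulo $m$}.

After a shift we may suppose that $d_1$ moves both points and that $d_2,\dots,d_m$ fix both. Now consider the standard basis
\[
d_1^2d_2,\quad d_2^{-1}d_1^{-1}d_2,\quad d_3,\ \dots,\ d_m .
\]
Its second term moves $x_+$. By the italicized statement applied to this basis, its first term fixes $x_+$ and $x_-$. So $d_1^2$ fixes both points, and then so does $\partial$. This contradicts (ii).
\end{proof}

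The next two lemmas replace the flipping argument used for oriented surfaces in \cite{AB}. They allow us to keep the two loops.

\begin{lemma}\label{l:polygon}
The arcs of Lemma~\ref{l:loops} belong to a family of disjoint good arcs which cut $\Sigma$ into a single polygon.
\end{lemma}

\begin{proof}
The complement of two disjoint one-sided loops is connected. Suppose that we have a family of good arcs containing them and with connected complement. Cutting along it gives a compact surface whose boundary consists of sides and corners, the corners being the punctures.

If this surface is not a disc, it contains a non-separating simple path from an interior point of a side to a corner. Slide the initial point along that side to either of its ends. This gives two non-separating arcs. They have lifts with the same terminal cusp, whose initial cusps are the two ends of a good arc. So one of the two is good, and we add it to the family. The Euler characteristic of the cut surface increases by one, so the process stops at a disc.
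\end{proof}

\begin{lemma}\label{l:colour}
Colour the vertices of a polygon with at least three colours, so that adjacent vertices have different colours. Then the polygon has a triangulation in which every diagonal joins different colours.
\end{lemma}

\begin{proof}
If some colour occurs only once, draw all the diagonals from that vertex. Otherwise choose three consecutive vertices with distinct colours; they exist because the colouring is not $2$-periodic. Cut off the triangle that they span. All the colours still occur in the remaining polygon, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tri}]
Lift the polygon of Lemma~\ref{l:polygon} to $\widetilde\Sigma$ and colour its vertices by $\xi$. Suppose that only two colours occur. Each side carries both, so the same two colours occur in the adjacent lifts, and hence in all lifts. The image of $\xi$ is then a $K$-invariant pair of points. Such a pair equals $A(v)$ for every $v$, against \eqref{eq:A}. Thus there are at least three colours, and Lemma~\ref{l:colour} completes the family to a good triangulation.
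\end{proof}

\section{Inserting lunes}\label{s:lunes}

Lift the triangulation of Proposition~\ref{p:tri} to the oriented surface $\widetilde\Sigma$. The framing takes three distinct values at the vertices of each triangle. There is exactly one round disc whose oriented boundary passes through these points in the cyclic order given by the orientation. We model the triangle on the ideal triangle that they span in this disc. Since $\rho$ is compatible, this rule is equivariant under all of $K$, including the elements that reverse orientation.

Consider an edge, and choose a coordinate in which $\xi$ sends its ends to $0$ and $\infty$. The corresponding sides of the two adjacent triangles are rays $\arg z=\phi_1$ and $\arg z=\phi_2$, with the first triangle on the clockwise side of its ray. Choose an angle $\theta>0$ congruent to $\phi_2-\phi_1$ modulo $2\pi$. Between the two triangles insert the \textbf{lune}
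\[
\{w\in\C:\phi_1\leq\Im w\leq\phi_1+\theta\},
\]
developed by $z=e^w$. We choose one angle for each edge of $\Sigma$ and use it on all the lifts.

Thickening the edges does not change the topology. We thus obtain a M\"obius structure on $\Sigma=N\setminus a$ with holonomy $\rho$. Let $\theta_\pm>0$ be the sum of the angles of the lunes around $p_\pm$. An edge with both ends at the same puncture is counted twice.

\begin{lemma}\label{l:period}
Along a lift of $a$, the two ends of this structure have periods $\lambda_+$ and $\lambda_-$ with $\Im\lambda_\pm=s\theta_\pm$, where the sign $s=\pm1$ is the same for both.
\end{lemma}

\begin{proof}
Let $v$ be a cusp and $g$ the generator of its stabilizer that turns counterclockwise around it. Choose a coordinate $u$ with $\xi(v)=0$ and $A(v)=\{0,\infty\}$. On the lift of a small punctured closed disc $U$ around the puncture, $\Phi=\log(u\circ D)$ is well defined and $\Phi\circ g=\Phi+\nu$. The ideal triangles have angle zero at $v$, so $\Im\nu$ is the total angle $\theta_\pm$ of the lunes.

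A fundamental domain for $g$ consists of finitely many tips of triangles and lunes. On it $\Im\Phi$ is bounded, and $\Re\Phi\to-\infty$ at the puncture. Since $\Im\nu>0$, the function $\Im(\Phi/\nu)$, which descends to $U$, tends to $+\infty$ at the puncture. Hence $\Phi$ induces a proper map $U\to\C/\nu\Z$, which is a local homeomorphism. Over a half-cylinder $\{\Im(w/\nu)>t\}$ that misses the image of $\partial U$ it is a covering. One component of this covering is a neighbourhood of the puncture. It contains a loop which is mapped to a generator of the fundamental group of the cylinder, so it has degree one. Thus $\Phi$ maps a collar homeomorphically onto a half-plane.

Now take a lift of $a$ and the generator $\gamma$ of its stabilizer given by the orientation of $a$, with $\gamma z=\mu z$ and $|\mu|>1$. On the side of $p_+$ the framing is $0$, so we take $u=z$ and $W=\Phi$. On the side of $p_-$ it is $\infty$, so we take $u=1/z$ and $W=-\Phi$. The two ends lie on opposite sides of the lift. So if $\gamma=g^s$ on the first side, then $\gamma=g^{-s}$ on the second. In both cases $W\circ\gamma=W+s\nu$.
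\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:branched}}\label{s:proof}

The necessity of the conditions was shown in Section~\ref{s:def}. The sufficiency in Theorem~\ref{t:main} is the case $r=0$ of Theorem~\ref{t:branched}.

Let $h\geq4$ and let $\rho$ be compatible and non-elementary. Consider the structure on $N\setminus a$ built in Section~\ref{s:lunes}. Let $\lambda_l$ and $\lambda_r$ be the periods on the left and on the right of a lift of $a$. Both are logarithms of $\mu$, so
\[
n=\frac{\lambda_r-\lambda_l}{2\pi i}
\]
is an integer. By Lemma~\ref{l:period} it equals $\pm(\theta_+-\theta_-)/2\pi$. Adding $2\pi$ to the lune of the edge from $p_+$ to itself increases $\theta_+$ by $4\pi$ and does not change $\theta_-$. The edge from $p_-$ to itself does the reverse. Hence, as the angles vary, $n$ takes every value in some class $n_0$ modulo $2$.

Suppose that $k=k_1+\dots+k_r$ belongs to this class, and choose the angles so that $n=k$. Replace $a$ by two parallel curves. On the annulus between them put the structure of Example~\ref{e:annulus} with $\lambda=\lambda_l$. Along each of the two curves the periods agree. Lemma~\ref{l:glue} gives a structure on $N$ with holonomy $\rho$ and branch orders $k_1,\dots,k_r$.

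It remains to identify the class. We have just constructed structures whose total branch order is congruent to $n_0$. By Lemma~\ref{l:parity}, $n_0\equiv w_2(\rho)+h$. \qed

\section{The surface of genus three}\label{s:three}

We now prove Theorem~\ref{t:three}. We write $\pi=\langle a,b,c\mid[a,b]c^2=1\rangle$, and we denote lifts to $\widetilde G$ by a tilde.

\subsection{Construction of the structures}
Let $\rho$ be compatible and non-elementary, with $w_2(\rho)=1$.

Suppose first that $c$ is loxodromic, with translation length $\ell$. Then $[a,b]=c^{-2}$ is loxodromic. By Lemma~\ref{l:torus} some non-separating simple curve of $T$ is loxodromic. By Proposition~\ref{p:nofix} we can assume that $a$ is loxodromic and that $K=\langle a,c\rangle$ has no fixed point in $\CP$. Cut $N$ along $a$ and $\partial T$. We get a M\"obius band and a pair of pants with group $\langle a,y\rangle$. This group is irreducible, since a fixed point of $ay=c^{-2}$ is also fixed by $c$.

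Put $\tilde y=\tilde b\tilde a^{-1}\tilde b^{-1}$. The hypothesis on $w_2$ says that $\tilde a\cdot\tilde y\cdot(-\tilde c^{\,2})=I$. The first two factors have the same trace, which we write as $-2\cosh(\lambda/2)$ with $\Re\lambda>0$. The third has trace $-2\cosh\ell$. Example~\ref{e:pants} gives a structure on the pair of pants with periods $\lambda,\lambda,2\ell$. Example~\ref{e:band} gives one on the M\"obius band with period $2\ell$. Lemma~\ref{l:glue} concludes.

Suppose now that $d_1,d_2,d_3$ are disjoint one-sided loxodromic curves, with translation lengths $\ell_j$. Their complement is a pair of pants, and $\pi=\langle d_1,d_2,d_3\mid d_1^2d_2^2d_3^2=1\rangle$. The matrices $-\tilde d_j^{\,2}$ have product $I$ and traces $t_j=-2\cosh\ell_j<-2$. They form an irreducible triple, because $t_1^2+t_2^2+t_3^2-t_1t_2t_3\neq4$. We glue the pair of pants with periods $2\ell_j$ to three M\"obius bands.

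\subsection{The obstruction}
We recall Thurston's parametrization \cite{KT,Du}. \emph{A projective structure on a closed oriented surface of genus at least two is obtained by grafting a unique hyperbolic metric along a unique measured geodesic lamination. There is a map $\beta:\HH^2\to\HH^3$, equivariant for the holonomy, which is an isometric embedding on each leaf and on the closure of each complementary region of the lifted lamination.}

Let $\rho$ be the holonomy of a M\"obius structure on $N$. Apply this theorem to the orientation cover $\widehat N$, which has genus two. By uniqueness, the metric and the lamination $\mathcal L$ are invariant under the deck involution $\sigma$, so they descend to $N$. A closed geodesic of $N$ which does not cross $\mathcal L$ transversally is loxodromic, since $\beta$ embeds its lift isometrically. In particular, if no leaf crosses the geodesic $c$, then condition (1) of Theorem~\ref{t:three} holds. We assume that some leaf crosses $c$, and we prove (2).

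The description of the leaves that follows is in line with Scharlemann's description of curves on this surface \cite{Sch}. Let $T$ now be $N$ cut along $c$. The surface $\widehat N$ is the union of two copies of $T$ along a geodesic $\hat c$, on which $\sigma$ acts as a half rotation. The elliptic involutions of the two copies also act on $\hat c$ as a half rotation. They fit together to form the hyperelliptic involution $J$ of $\widehat N$. Thus $\sigma J$ is the reflection in $\hat c$. In genus two, $J$ preserves every simple closed geodesic \cite{HS}, and hence by density every measured lamination. So $\mathcal L$ is invariant under the reflection.

It follows that a leaf which crosses $\hat c$ does so at right angles. Leaves of a measured lamination are recurrent, so it crosses $\hat c$ again. Hence it is the double of a simple geodesic arc of $T$ orthogonal to the boundary at both ends. Conversely, the double of any such arc is a simple closed geodesic, and so it is preserved by $J$. The two ends of the arc are therefore antipodal, and in $N$ the arc closes up to a one-sided simple geodesic crossing $c$ once. Disjoint arcs give disjoint curves.

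Let $\alpha$ be one of the arcs coming from $\mathcal L$. A leaf which does not cross $c$ stays in the annulus $T\setminus\alpha$, so it is the core geodesic $a$ of this annulus. There are two cases.

If $a$ is not a leaf, complete the arcs coming from $\mathcal L$ to a family of three disjoint orthogonal arcs. The three resulting curves do not cross $\mathcal L$ transversally. So they are loxodromic.

If $a$ is a leaf, then $\mathcal L$ consists of $a$ and the curve defined by $\alpha$, since every other orthogonal arc crosses $a$. The orthogonal arcs disjoint from $\alpha$ form a sequence $\alpha_n$, $n\in\Z$, shifted by the Dehn twist along $a$. Consecutive ones are disjoint. The corresponding curves represent $da^n$, where $d$ is the curve of $\alpha_0$, based at its only crossing with $\mathcal L$.

The axes of $a$ and $dad^{-1}$ in $\HH^2$ are two distinct sides of one complementary region. They have no common endpoint, and the same holds for their images under $\beta$. Thus $\rho(d)$ does not send the attracting point $a^+$ of $\rho(a)$ to its repelling point $a^-$. Take a closed disc around $\rho(d)a^+$ which misses $a^-$. For large $n$, the element $\rho(da^n)$ maps this disc into its interior, so it is loxodromic. The curves of $\alpha$, $\alpha_n$ and $\alpha_{n+1}$ then satisfy (2).

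\subsection{Example: a representation that is not a holonomy}
Define
\[
\rho(a):z\mapsto\frac{-1}{z+1},\qquad\rho(b)=\mathrm{id},\qquad\rho(c):z\mapsto\frac{-1}{\bar z}.
\]
This representation is compatible. We have $\tilde c^{\,2}=-I$, so $w_2(\rho)=1$. A loop crossing $c$ once is conjugate to $tc$ for some $t\in\langle a,b\rangle$. Since $\rho(a)$ has order three, $\rho(tc)$ is one of the maps
\[
z\mapsto\frac{-1}{\bar z},\qquad z\mapsto\frac{\bar z}{1-\bar z},\qquad z\mapsto\bar z-1 .
\]
Their squares are the identity and the parabolic maps $z\mapsto z/(1-2z)$ and $z\mapsto z-2$. The last two have different fixed points, so $\rho$ is non-elementary. But neither $c$ nor any curve crossing $c$ once is loxodromic. Hence $\rho$ is not the holonomy of a M\"obius structure on $N$. This completes the proof of Theorem~\ref{t:three}. \qed

\medskip
The restriction of this representation to $\pi_1(\widehat N)$ is non-elementary and lifts to $\SL$. By \cite{GKM,LF1} it is the holonomy of projective structures on $\widehat N$, none of which descends to a structure on $N$ with holonomy $\rho$.

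\end{document}
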